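\documentclass{amsart}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\newtheorem*{freiheit}{Corson's Freiheitssatz}

\def\G{{\mathcal G}}

\title[Free subgroups of non-spherical Pride groups]
{A short proof of the Tits alternative for non-spherical Pride groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kopteva and Williams showed that a non-spherical Pride group with at least
four vertex groups contains a non-abelian free subgroup, with one virtually
abelian exception. We give a short proof. If no Gersten--Stallings angle is
zero, then one application of Euler's formula shows that the group contains
the fundamental group of an explicit finite graph whose vertices have degree
at least three. If some angle is zero, then it suffices to compute two
indices in an amalgamated free product.
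\end{abstract}

\maketitle

\section{Introduction}

A Pride group is obtained from a free product by imposing relations, each of
which involves only two of the factors. Coxeter groups and Artin groups are
the most familiar examples. Pride \cite{Pri92} singled out the non-spherical
groups of this kind, and Corson \cite{Cor96} established a Freiheitssatz
for them.

The {\it Tits alternative}, proved for finitely generated linear groups in
\cite{Tit72}, is the assertion that a group either is virtually soluble or
contains a non-abelian free subgroup. It has been studied for triangles of
groups by Howie and Kopteva \cite{HK06} and by Cuno and Lehnert \cite{CL15},
and for groups defined by periodic paired relations by Williams \cite{Wil06}.
For groups acting on two-dimensional ${\rm CAT}(0)$ complexes there are
general theorems of Ballmann and Brin \cite{BB95} and of Osajda and Przytycki
\cite{OP22}. These require finite cell stabilizers, which the natural action
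of a Pride group need not have.

Our purpose is to give a short proof of the following theorem of Kopteva and
Williams \cite{KW08}.

\begin{theorem}\label{thm}
Let $G$ be a non-spherical Pride group based on a graph with at least four
vertices. Then $G$ contains a non-abelian free subgroup, except in the
following case. There are exactly four vertices, and they can be numbered so
that $G_i=\langle x_i\,|\,x_i^2\rangle$ for all $i$, $R_{13}=R_{24}=\emptyset$,
and for each other pair the set $R_{ij}$ has the same normal closure in
$G_i*G_j$ as $(x_ix_j)^2$. In this case
$$
G=\langle x_1,x_2,x_3,x_4\,|\,x_1^2,x_2^2,x_3^2,x_4^2,(x_1x_2)^2,
(x_2x_3)^2,(x_3x_4)^2,(x_4x_1)^2\rangle
$$
is the virtually abelian group $D_\infty\times D_\infty$.
\end{theorem}

The proof in \cite{KW08} passes to four vertices, disposes of triangles with
angle sum less than $\pi$ by quoting \cite{HK06}, and lists the remaining
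patterns of angles. It then estimates, in a long sequence of cases, the
curvature along the boundary of a van Kampen diagram. The proof below needs
none of these steps. We use paths that have non-positive curvature at each
inner vertex, so that no curvature has to be redistributed. Apart from textbook
facts, the only result we quote is Corson's Freiheitssatz, which is also used
in \cite{KW08}.

Here are the definitions. Let $\G$ be a finite simplicial graph with vertex set
$I$. Each $i\in I$ carries a non-trivial {\it vertex group} $G_i$, and each edge
$\{i,j\}$ carries a possibly empty set $R_{ij}\subset G_i*G_j$ of cyclically
reduced words of length at least $2$. (The finiteness assumptions made in
\cite{KW08} on the presentations will not be needed.) The {\it Pride group} $G$
is the quotient of $*_{i\in I}G_i$ by the normal closure of all the $R_{ij}$.
Putting $R_{ij}=\emptyset$ on the missing edges, we take $\G$ to be complete.
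The same construction applied to the full subgraph on $J\subseteq I$ gives the
{\it subgraph group} $G_J$; we abbreviate $G_{\{i,j\}}$ to $G_{ij}$, and so on.

Let $m_{ij}$ be the least free product length of a non-trivial element in the
kernel of $G_i*G_j\to G_{ij}$, with $m_{ij}=\infty$ if there is no such element.
The {\it Gersten--Stallings angle} \cite{Sta91} is $\theta_{ij}=2\pi/m_{ij}$.
The group $G$ is {\it non-spherical} if, for all distinct $i,j,k\in I$,
\begin{itemize}
\item[(i)] $\theta_{ij}\leq\pi/2$, and
\item[(ii)] $\theta_{ij}+\theta_{jk}+\theta_{ik}\leq\pi$.
\end{itemize}
By (i), these conditions are unaffected by the completion of $\G$. A shortest
non-trivial element of the kernel is cyclically reduced, so (i) also gives
$m_{ij}\in\{4,6,8,\dots\}\cup\{\infty\}$.

\begin{freiheit}[\cite{Cor96}; see also {\cite[Section 2.3]{CL15}}]
If $G$ is non-spherical, then the natural map $G_J\to G$ is injective for every
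$J\subseteq I$.
\end{freiheit}

We therefore treat the $G_J$ as subgroups of $G$.

\section{Proof of Theorem~\ref{thm}}

The idea of obtaining free subgroups from geodesics that branch perpendicularly
to an edge of a 2-complex goes back to Ballmann and Brin \cite{BB95}; see also
\cite{OP21} and the billiard arguments of \cite{CL15}. In \cite{BB95,OP21} the
geodesics are closed up by recurrence. Here they follow analogues of the walls
of a Coxeter group, and can be written down. The graph $\Lambda$ and the words
$w_{ij}$ below are modelled on Brink's description of the centralizer of a
reflection \cite{Bri96}, for which Allcock \cite{All13} gives a geometric
proof. The complex $X$ is the standard development of a complex of groups
\cite[Chapter II.12]{BH99}, and Claims~\ref{links} and~\ref{straight} are
standard facts of non-positive curvature, which we prove directly.

Fix a non-trivial element $x_i\in G_i$ for each $i\in I$.

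\medskip
{\it Suppose first that every $m_{ij}$ is finite.}
Let $X$ be the following 2-complex, on which $G$ acts by left multiplication.
Its vertex set is the disjoint union of $G$ and the coset spaces $G/G_i$ and
$G/G_{ij}$. Its edges join $g$ to $gG_i$, and $gG_i$ to $gG_{ij}$. For each
$g\in G$ and each pair $\{i,j\}$ it has a quadrilateral with vertices
$$
g,\quad gG_i,\quad gG_{ij},\quad gG_j,
$$
to whose corners we assign the respective angles
$$
\pi-\theta_{ij},\quad \pi/2,\quad \theta_{ij},\quad \pi/2.
$$
These add up to $2\pi$. The {\it link} of a vertex $v$ is the graph with a vertex
for each neighbour of $v$ and an edge for each corner at $v$. The length of
such an edge is the angle of the corner.

\begin{claim}\label{links}
The complex $X$ is simply connected, and every cycle in a link has length at
least $2\pi$.
\end{claim}

\begin{proof}
Let $X_0$ be the subgraph spanned by the vertices $g$ and $gG_i$, and let $N$ be
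the kernel of $*_iG_i\to G$. Then $X_0$ is the quotient of the Bass--Serre tree
of $*_iG_i$ by $N$. This action is free because the $G_i$ embed in $G$, so
$\pi_1(X_0)=N$. We obtain $X$ from $X_0$ by attaching, for each coset $gG_{ij}$, a
cone over the connected subgraph spanned by the vertices $h$, $hG_i$, $hG_j$
with $h\in gG_{ij}$. These cones kill the conjugates of the words in $R_{ij}$,
which generate $N$. Hence $\pi_1(X)=1$.

There are three kinds of link.

(a) The link of $g$ is the complete graph on $I$, where the edge $\{i,j\}$ has
length $\pi-\theta_{ij}$. A cycle with three edges has length at least $2\pi$ by
(ii), and a cycle with more edges has length at least $2\pi$ by (i).

(b) The link of $gG_i$ is bipartite, with the elements of $gG_i$ on one side and
the vertices $gG_{ij}$ $(j\neq i)$ on the other. It has no multiple edges, and
its edges have length $\pi/2$.

(c) The link of $gG_{ij}$ has an edge of length $\theta_{ij}$ for each
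$h\in gG_{ij}$, joining $hG_i$ to $hG_j$. If $h_1,\dots,h_r$ are the consecutive
edges of a cycle, then $h_1^{-1}h_2,\dots,h_r^{-1}h_1$ are non-trivial elements
lying alternately in $G_i$ and $G_j$, and their product is $1$. Thus
$r\geq m_{ij}$, that is, $r\theta_{ij}\geq2\pi$.
\end{proof}

Call an edge path in $X$ {\it straight} if, at each of its inner vertices $v$, the
preceding and following vertices are at distance at least $\pi$ in the link
of~$v$.

\begin{claim}\label{straight}
A straight path of positive length has distinct endpoints.
\end{claim}

\begin{proof}
If not, choose a shortest closed subpath $\gamma$ of positive length. Straight
paths do not backtrack, so $\gamma$ is a simple closed curve. By van Kampen's
lemma (see, for example, \cite{MW02}), a null-homotopic closed path in a
combinatorial 2-complex bounds a reduced diagram. Let $D\to X$ be such a diagram
for $\gamma$. It is a disc because $\gamma$ is simple. Give the corners of $D$ the
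angles of their images.

Suppose $D$ has $p$ interior vertices, $q$ boundary vertices, $e$ edges and $f$
faces. Then $4f=2e-q$ and $p+q-e+f=1$, so the sum of all the angles in $D$ is
$$
2\pi f=2\pi p+\pi(q-2).
$$
Since $D$ is reduced, the corners at an interior vertex map to a cyclically
reduced closed path in a link. By Claim~\ref{links}, their angles add up to at
least $2\pi$. The corners at a boundary vertex map to a path in a link joining
the two adjacent vertices of $\gamma$. By straightness, their angles add up to at
least $\pi$, except possibly at the initial vertex of $\gamma$. The sum of all
the angles is therefore at least $2\pi p+\pi(q-1)$, a contradiction.
\end{proof}

For each ordered pair $(i,j)$ of distinct elements of $I$, put
$$
w_{ij}=\underbrace{x_jx_ix_j\cdots}_{m_{ij}/2-1\ \text{letters}},
\qquad
\sigma(i,j)=
\begin{cases}
i&\text{if $m_{ij}/2$ is even,}\\
j&\text{if $m_{ij}/2$ is odd.}
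\end{cases}
$$
In the link of $G_{ij}$, the edges $1,\ x_j,\ x_jx_i,\ \dots,\ w_{ij}$ form a path
without backtracking from $G_i$ to $w_{ij}G_{\sigma(i,j)}$. It has $m_{ij}/2$ edges,
and so has length $\pi$. There is no shorter path with these endpoints, since
the two paths together would contain a cycle of length less than $2\pi$. Hence
\begin{equation}\label{segment}
\text{the path }\ G_i,\ G_{ij},\ w_{ij}G_{\sigma(i,j)}\ \text{ in $X$ is straight.}
\end{equation}

Now let $\Lambda$ be the bipartite graph with vertices $i^+$ and $i^-$ $(i\in I)$
and, for each ordered pair $(i,j)$ as above, an edge $e_{ij}$ from $i^+$ to
$\sigma(i,j)^-$. We say that $e_{ij}$ has {\it type} $\{i,j\}$ and {\it label}
$w_{ij}$; traversed backwards, it has label $w_{ij}^{-1}$. The two edges of type
$\{i,j\}$ are either $i^+i^-$ and $j^+j^-$, or $i^+j^-$ and $j^+i^-$. In both
cases, each of $i^+$ and $i^-$ meets exactly one of them. So distinct edges at a
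vertex have distinct types, and every vertex has degree $|I|-1\geq3$.
A component with $s$ vertices thus has at least $3s/2$ edges, and its
fundamental group is free of rank at least $2$. The following claim therefore
finishes the present case.

\begin{claim}\label{inject}
For any base vertex, the homomorphism $\pi_1(\Lambda)\to G$ given by multiplying
the labels along a path is injective.
\end{claim}

\begin{proof}
Take a closed path in $\Lambda$ without backtracking, with $r\geq1$ edges. Let its
vertices, with the signs omitted, be $i_0,i_1,\dots,i_r=i_0$, and let its edges
have types $J_1,\dots,J_r$. Write $g_s$ for the product of the first $s$ labels,
and consider the path
$$
G_{i_0},\ \ G_{J_1},\ \ g_1G_{i_1},\ \ g_1G_{J_2},\ \ g_2G_{i_2},\ \ \dots,\ \
g_{r-1}G_{J_r},\ \ g_rG_{i_r}
$$
in $X$. Each piece $g_{s-1}G_{i_{s-1}},\ g_{s-1}G_{J_s},\ g_sG_{i_s}$ is a translate
of a path \eqref{segment} or of its reverse, and so is straight. For $0<s<r$,
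the vertex $g_sG_{i_s}$ is preceded by $g_{s-1}G_{J_s}=g_sG_{J_s}$ and followed by
$g_sG_{J_{s+1}}$. As $J_s\neq J_{s+1}$, these are distinct vertices on the same
side of the bipartite link (b), so their distance there is at least $\pi$. The
whole path is therefore straight. By Claim~\ref{straight},
$g_rG_{i_0}\neq G_{i_0}$, and so $g_r\neq1$.
\end{proof}

\medskip
{\it Now suppose that some $m_{ij}$ is infinite}, and that $G$ has no non-abelian
free subgroup. As in the last step of \cite{KW08}, we use an amalgamated free
product.

It is well known that $A*_CB$ has a non-abelian free subgroup if $[A:C]\geq3$
and $B\neq C$. Indeed, choose $a_1,a_2,a_3\in A$ in distinct left cosets of $C$,
and $b\in B\setminus C$. Join one vertex to another by three edges labelled
$a_sba_s^{-1}$ $(s=1,2,3)$. The label of a non-trivial closed path without
backtracking has the form
$a_s\cdot b^{\pm1}(a_s^{-1}a_t)b^{\mp1}\cdots b^{\mp1}\cdot a_u^{-1}$, where each
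bracket lies in $A\setminus C$. By the normal form theorem it is non-trivial.

\begin{claim}\label{zero}
If $m_{ij}=\infty$ and $k\notin\{i,j\}$, then $|G_i|=|G_j|=2$,
$[G_{ik}:G_k]=[G_{jk}:G_k]=2$ and $m_{ik}=m_{jk}=4$.
\end{claim}

\begin{proof}
Since $R_{ij}=\emptyset$, the subgroup $G_{ijk}$ of $G$ is $G_{ik}*_{G_k}G_{jk}$. By
(i) we have $G_i\cap G_k=1$, so $[G_{ik}:G_k]\geq|G_i|\geq2$, and likewise
$[G_{jk}:G_k]\geq|G_j|\geq2$. Neither index can exceed $2$, so equality holds
throughout. In particular $G_k$ is normal in $G_{ik}$, and
$x_i^{-1}x_kx_i\in G_k$ is a relation of length $4$. Hence $m_{ik}=4$, and
similarly $m_{jk}=4$.
\end{proof}

Number the vertices so that $m_{13}=\infty$. If $k,l\notin\{1,3\}$ are distinct,
then $\theta_{1k}=\theta_{1l}=\pi/2$ by Claim~\ref{zero}, and so $m_{kl}=\infty$ by
(ii). In particular $m_{24}=\infty$. If there were a vertex $5$, we would also
have $m_{25}=\infty$, whereas Claim~\ref{zero} applied to $\{2,4\}$ gives
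$m_{25}=4$. Thus $I=\{1,2,3,4\}$ and $R_{13}=R_{24}=\emptyset$. By
Claim~\ref{zero}, every vertex group has order $2$, and each of $G_{12}$,
$G_{23}$, $G_{34}$, $G_{41}$ has order $4$. Being generated by two involutions,
each of these four groups has presentation
$\langle x_i,x_j\,|\,x_i^2,x_j^2,(x_ix_j)^2\rangle$. This is the exceptional case,
in which $G=(G_1*G_3)\times(G_2*G_4)\cong D_\infty\times D_\infty$ has a subgroup
$\mathbb Z^2$ of index $4$. The proof of Theorem~\ref{thm} is complete.
\qed

\section{Application}

Claim~\ref{inject} provides explicit free bases, and they can be found without
knowing the angles exactly. In Claims~\ref{links}--\ref{inject} the number
$m_{ij}$ serves only as a lower bound for the lengths of relations between $G_i$
and $G_j$. It may thus be replaced by any positive even integer
$m'_{ij}\leq m_{ij}$, provided that the angles $2\pi/m'_{ij}$ satisfy (i) and
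(ii). Here is one instance.

\begin{corollary}
Let $G$ be a Pride group with vertex groups $G_1,\dots,G_n$, where $n\geq4$, and
suppose that $6\leq m_{ij}\leq\infty$ for all $i\neq j$. For any non-trivial
elements $x_i\in G_i$, the elements
$$
x_2x_1x_3^{-1}x_2^{-1}x_4x_3x_1^{-1}x_4^{-1}
\quad\text{and}\quad
x_2x_1x_4^{-1}x_2^{-1}x_3x_4x_1^{-1}x_3^{-1}
$$
form a basis of a free subgroup of $G$.
\end{corollary}

\begin{proof}
The group $G$ is non-spherical, and we may take every $m'_{ij}=6$. Then $e_{ij}$
runs from $i^+$ to $j^-$ and has label $x_jx_i$. The two elements are the labels
of the cycles $e_{12}e_{32}^{-1}e_{34}e_{14}^{-1}$ and
$e_{12}e_{42}^{-1}e_{43}e_{13}^{-1}$. These cycles meet only along $e_{12}$, so they
form a basis for the fundamental group of their union, which embeds in
$\pi_1(\Lambda,1^+)$. Now apply Claim~\ref{inject}.
\end{proof}

\end{document}
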